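\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\thesection}{\Roman{section}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Zn}{\mathbb{Z}_n}
\newcommand{\X}{\mathbf{X}}
\newcommand{\p}[1]{\textup{\textbf{[#1]}}}
\DeclareMathOperator{\sgn}{sgn}

\title{\bf Quasirandom Permutations and a Quadrant Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cooper [\ref{C1}] calls a permutation of $\Zn$ quasirandom if it spreads every interval evenly over $\Zn$. He shows that this is equivalent to several other conditions, among them that all order-types of a fixed length $m\geq 2$ be about equally common in every box. We give a short, self-contained proof of his theorem. It rests on an exact formula for the discrepancy of a box in terms of the inversions in the quadrants at its four corners. We also show that the error terms in the four conditions agree up to factors depending only on $m$.
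\end{abstract}

\section{Introduction}

A large random object has many regular features, and a deterministic object with one of them is often forced to have the others. Chung, Graham, and Wilson [\ref{CGW}] established this for graphs, and Chung and Graham [\ref{CG}] for subsets of $\Zn$. The corresponding theorem for permutations is due to Cooper [\ref{C1}]. It says that four properties are equivalent: small discrepancy, near-independence of position and value, equidistribution of the patterns of length $m$ in every box, and a balance of inversions and non-inversions in every box.

The original proof has three substantial parts. Patterns are counted by an induction, followed by a chain of product and binomial estimates. Long patterns are related to short ones through the largest eigenvalue of a matrix of pattern containments, found by a connectivity argument and the Perron--Frobenius theorem. Finally, discrepancy is recovered from inversions by contradiction: both intervals are reduced in stages to initial ones, and nine pair counts are approximated to obtain a bound on a $2\times 2$ determinant.

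Later treatments use permutation limits ([\ref{HKMRS}], [\ref{BFW}]). There, small discrepancy controls pattern counts through weak convergence or a counting lemma ([\ref{HKMS}], [\ref{HKP}]). For $m\geq4$ the converse follows from the deeper theorem of Kr\'al' and Pikhurko [\ref{KP}], which needs only the counts in the whole permutation. Those counts do not suffice for $m=2$ or $3$, and for these cases we know of no earlier substitute for Cooper's last step.

Here that step becomes a single identity, valid for all intervals at once (Lemma \ref{quad}). The eigenvalue argument is replaced by one double count. The product estimates also disappear, because the main term of a pattern count need never be evaluated: it is enough that it does not depend on the pattern. The proof treats every $m\geq2$ alike and uses no outside result.

Several ingredients are borrowed. Splitting pairs according to quadrants is Cooper's idea, and his nine-term decomposition is an unsigned form of the case $a=c=0$ of Lemma \ref{quad}. We derive the lemma instead from Korkine's classical expression for a covariance as a sum over pairs, a device also used by Hoeffding [\ref{H}]. The double count is standard and occurs in [\ref{C1}] for consecutive lengths. Replacing one point at a time, as in Proposition \ref{count}, is the usual way to prove a counting lemma, and it underlies the induction in [\ref{C1}].

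In Section II we prove two lemmas about pairs, and in Section III we deduce the theorem. The proof is complete at that point. Section IV covers the conditions on balanced sets which extend Cooper's list from four properties to ten. Section V gives linear error bounds and treats a later formulation of the theorem, and Section VI closes with two questions.

\section{Statistics of Pairs}

We order $\Zn$ as $0<1<\cdots<n-1$ and identify a set with its indicator function. An \emph{interval} is a set $[a,b)$ with $0\leq a,b\leq n$. It may wrap around: if $a>b$, then $[a,b)$ means $[a,n)\cup[0,b)$. A \emph{box} is a product of two intervals.

Fix $\sigma\in S_n$, and call the set of points $(x,\sigma(x))$ its \emph{graph}. For $A,B\subset\Zn$, put
$$
N(A,B)=|\sigma(A)\cap B|,\qquad \Delta(A,B)=N(A,B)-\frac{|A||B|}{n}.
$$
The \emph{discrepancy} $D(\sigma)$ is the maximum of $|\Delta(I,J)|$ over all boxes $I\times J$. For $\tau\in S_m$, let $\X^\tau(A,B)$ count the occurrences of $\tau$ in $\sigma|_{A\cap\sigma^{-1}(B)}$. These are the tuples $x_0<\cdots<x_{m-1}$ in $A\cap\sigma^{-1}(B)$ whose images are ordered like $\tau(0),\ldots,\tau(m-1)$. The excess of non-inversions over inversions is
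$$
W(A,B)=\X^{(01)}(A,B)-\X^{(10)}(A,B).
$$

A point $(a,c)$ with $0\leq a,c\leq n$ cuts the square into four quadrants, some possibly empty. Let $Q(a,c)$ be their total excess:
$$
Q(a,c)=\sum_{A\in\{[0,a),\,[a,n)\}}\ \sum_{B\in\{[0,c),\,[c,n)\}}W(A,B).
$$

\begin{lemma}\label{quad}
If $I=[a,b)$ and $J=[c,d)$, then
$$
n\,\Delta(I,J)=Q(a,c)-Q(a,d)-Q(b,c)+Q(b,d).
$$
\end{lemma}

\begin{proof}
Let $u_a(x,y)$ be $1$ if $x$ and $y$ are both less than $a$ or both at least $a$, and $0$ otherwise. The function $f=[0,a)$ satisfies $f(x)-f(y)=\sgn(y-x)(1-u_a(x,y))$. Since $I$ differs by a constant from the function $[0,b)-[0,a)$,
$$
I(x)-I(y)=\sgn(y-x)\,(u_a-u_b)(x,y),
$$
and likewise for $J$. Abbreviating $\sigma(x)$ to $\sigma x$, we obtain
\begin{align*}
n\,\Delta(I,J)&=n\sum_x I(x)J(\sigma x)-\sum_{x,y}I(x)J(\sigma y)\\
&=\sum_{x<y}\bigl(I(x)-I(y)\bigr)\bigl(J(\sigma x)-J(\sigma y)\bigr)\\
&=\sum_{x<y}\sgn(\sigma y-\sigma x)\cdot(u_a-u_b)(x,y)\cdot(u_c-u_d)(\sigma x,\sigma y).
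\end{align*}
The product $u_a(x,y)\,u_c(\sigma x,\sigma y)$ selects the pairs of graph points that share a quadrant at $(a,c)$, so it contributes $Q(a,c)$. The other three products give the other three terms.
\end{proof}

Next we bound $W$ in terms of longer patterns. For $2\leq m\leq n$, define
$$
E_m=\max\left|\X^\tau(I,J)-\frac1{m!}\binom{N(I,J)}{m}\right|,
$$
where the maximum is over all $\tau\in S_m$ and all boxes.

\begin{lemma}\label{pairs}
In every box, $|W|^{m/2}\leq N^{m-2}|W|\leq m^m\,m!\,E_m$.
\end{lemma}

\begin{proof}
The first inequality follows from $|W|\leq N^2$. So does the second when $N<m$, since a box with exactly $m$ graph points shows that $m!\,E_m\geq1$.

Let $N\geq m$, and let $w(\tau)$ be the number of non-inversions of $\tau$ minus its number of inversions. Each pair of graph points in the box lies in $\binom{N-2}{m-2}$ sets of $m$ such points, so
$$
\binom{N-2}{m-2}W=\sum_{\tau\in S_m}w(\tau)\X^\tau
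=\sum_{\tau\in S_m}w(\tau)\left(\X^\tau-\frac1{m!}\binom Nm\right).
$$
Here $\sum_\tau w(\tau)=0$, because reversing $\tau$ changes the sign of $w(\tau)$. Now use $|w(\tau)|\leq m^2$ and $\binom{N-2}{m-2}=\prod_{i=2}^{m-1}\frac{N-i}{m-i}\geq(N/m)^{m-2}$.
\end{proof}

\section{Quasirandom Permutations}

We now consider a sequence of permutations $\sigma\in S_n$ with $n\to\infty$. As in [\ref{C1}], each $o(\cdot)$ is uniform in the intervals and other variables quantified in the statement.

\begin{theorem}[Cooper]\label{main}
Fix an integer $m\geq2$. A sequence of permutations $\sigma\in S_n$, $n>m$, which has one of the following properties has all four.
\begin{description}
\item[\p{UB}] (Uniform Balance) $D(\sigma)=o(n)$.
\item[\p{SP}] (Separability) Over all intervals $I,J,K,K'$,
$$
\sum_{x\in K\cap\sigma^{-1}(K')}I(x)J(\sigma(x))-\frac1n\sum_{x\in K,\,y\in K'}I(x)J(y)=o(n).
$$
\item[\p{mS}] ($m$-Subsequences) Over all $\tau\in S_m$ and intervals $I,J$,
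$$
\X^\tau(I,J)=\frac1{m!}\binom{|\sigma(I)\cap J|}{m}+o(n^m).
$$
\item[\p{2S}] ($2$-Subsequences) Over all intervals $I,J$,
$$
\X^{(01)}(I,J)-\X^{(10)}(I,J)=o(n^2).
$$
\end{description}
\end{theorem}

We go once around the cycle in Figure \ref{cycle}.

\begin{figure}[ht]
$$
\p{UB}\xrightarrow{\ 4\epsilon\ }\p{SP}\xrightarrow{\ 2m\epsilon\ }\p{mS}
\xrightarrow{\ (m^m m!\,\epsilon)^{2/m}\ }\p{2S}\xrightarrow{\ 16\epsilon\ }\p{UB}
$$
\caption{Each error is divided by the power of $n$ in its property. An error $\epsilon$ at the tail of an arrow gives at most the marked error at its head.}
\label{cycle}
\end{figure}

\begin{prop}
\p{UB} $\Rightarrow$ \p{SP}.
\end{prop}

\begin{proof}
The expression in \p{SP} is $\Delta(I\cap K,J\cap K')$. Each intersection is a disjoint union of at most two intervals, and $\Delta$ is additive in each argument. Its absolute value is therefore at most $4D(\sigma)$.
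\end{proof}

\begin{prop}\label{count}
\p{SP} $\Rightarrow$ \p{mS}.
\end{prop}

\begin{proof}
Let the error in \p{SP} be at most $\epsilon n$. Choose points $(x_i,y_i)$, $0\leq i<m$, independently and uniformly from the graph of $\sigma$. Then $\X^\tau(I,J)/n^m$ is the probability of the following event: all the points lie in $I\times J$, $x_0<\cdots<x_{m-1}$, and $y_i<y_j$ whenever $\tau(i)<\tau(j)$.

Replace the points, one at a time, by independent uniform points of $\Zn\times\Zn$. With the other $m-1$ points fixed, the event is either impossible or asks that the remaining point lie in $I\times J$ with each coordinate in a prescribed gap. The admissible positions thus form a set $(I\cap K)\times(J\cap K')$, with $K$ and $K'$ intervals. The probabilities of this set before and after the replacement differ by $|\Delta(I\cap K,J\cap K')|/n\leq\epsilon$. Averaging over the fixed points, each replacement changes the probability of the event by at most $\epsilon$.

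At the end, all $2m$ coordinates are independent and uniform. Permuting the $y_i$ shows that the probability no longer depends on $\tau$. Hence the $m!$ numbers $\X^\tau(I,J)$ lie within $m\epsilon n^m$ of a common value. They therefore lie within $2m\epsilon n^m$ of their mean, which is $\binom{N(I,J)}{m}/m!$.
\end{proof}

\begin{prop}
\p{mS} $\Rightarrow$ \p{2S} $\Rightarrow$ \p{UB}.
\end{prop}

\begin{proof}
Lemma \ref{pairs} gives $|W|\leq(m^m\,m!\,E_m)^{2/m}$ in every box, and this is $o(n^2)$ under \p{mS}. Lemma \ref{quad} gives $nD(\sigma)\leq16\max_{I,J}|W(I,J)|$, and this is $o(n^2)$ under \p{2S}.
\end{proof}

This proves Theorem \ref{main}.

\section{Balanced Sets}

Six more forms of \p{UB} are obtained in [\ref{C1}] from a theorem about subsets of $\Zn$. We include a proof so that the whole list is covered. It follows the original, except that summation by parts gives the Fourier bound.

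For a set or multiset $S$, write $D_A(S)=\bigl||S\cap A|-|S||A|/n\bigr|$, and let $D(S)$ be the maximum of $D_J(S)$ over intervals $J$. Put $\tilde S(k)=\sum_xS(x)e^{-2\pi ikx/n}$. Represent $k\in\Zn$ by an integer in $(-n/2,n/2]$, and let $c(A)$ be the least number of intervals partitioning $A$.

\begin{theorem}[Cooper]\label{sets}
Fix $\alpha>0$. A sequence of sets $S\subset\Zn$ which has one of the following properties has all seven.
\begin{description}
\item[\p{B}] $D(S)=o(n)$.
\item[\p{PB}] $D_A(S)=o(n\,c(A))$ over all nonempty $A\subset\Zn$.
\item[\p{MB}] $D(kS)=o(n|k|)$ over all $k\neq0$, where $kS$ is a multiset.
\item[\p{E($\frac12$)}] $\tilde S(k)=o(n|k|^{1/2})$ over all $k\neq0$.
\item[\p{E($\alpha$)}] $\tilde S(k)=o(n|k|^{\alpha})$ over all $k\neq0$.
\item[\p{S}] $\sum_{k\neq0}|\tilde S(k)|^2/k^2=o(n^2)$.
\item[\p{T}] $\sum_{r\in\Zn}D_{J+r}(S)^2=o(n^3)$ over all intervals $J$.
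\end{description}
\end{theorem}

\begin{proof}
The triangle inequality gives $D_A(S)\leq c(A)D(S)$. For an interval $J$, the set $A=\{x:kx\in J\}$ consists of the integer points in $|k|$ disjoint arcs of length $|J|/|k|$. So $c(A)\leq|k|$ and $\bigl||A|-|J|\bigr|\leq|k|$, whence $D_J(kS)\leq D_A(S)+|k|$. This shows \p{B} $\Rightarrow$ \p{PB} $\Rightarrow$ \p{MB}, and taking $k=1$ returns us to \p{B}.

The partial sums of $S(x)-|S|/n$ are bounded by $D(S)$, and the full sum is zero. Summation by parts gives, for $k\neq0$,
$$
|\tilde S(k)|\leq nD(S)\,|1-e^{-2\pi ik/n}|\leq2\pi|k|D(S).
$$
Thus \p{B} implies \p{E($1$)}. Since $|\tilde S(k)|/n\leq1$, a bound $|\tilde S(k)|/n\leq\epsilon|k|^\beta$ implies $|\tilde S(k)|/n\leq\epsilon^\theta|k|^{\theta\beta}$ for $0<\theta\leq1$. Hence the properties \p{E($\beta$)}, $\beta>0$, are all equivalent. The case $\beta=1/4$ implies \p{S}, because $\sum_{k\geq1}k^{-3/2}$ converges.

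Summing a geometric series gives $|\tilde J(k)|\leq n/(2|k|)$. By Parseval's identity,
$$
\sum_rD_{J+r}(S)^2=\frac1n\sum_{k\neq0}|\tilde S(k)|^2|\tilde J(k)|^2\leq\frac n4\sum_{k\neq0}\frac{|\tilde S(k)|^2}{k^2},
$$
so \p{S} implies \p{T}. Finally, let $d=D_J(S)$. Shifting $J$ by one changes $|S\cap J|$ by at most one, so $D_{J+r}(S)\geq d/2$ for $0\leq r\leq d/2$. The sum in \p{T} is then at least $d^3/8$, and \p{T} implies \p{B}.
\end{proof}

A property holds uniformly for the sets $\sigma(I)$ exactly when it holds along every sequence of intervals $I$, since we may choose the worst interval for each $\sigma$. Thus the uniform version of each of these seven properties is equivalent to \p{UB}.

\section{Refinements}

The exponent $2/m$ in Figure \ref{cycle} comes from boxes containing few points. The preprint version of [\ref{C1}] states a linear bound at this step, but its derivation uses $n$ for the length of the restricted permutation, which may be much shorter. A linear bound does hold, because a small box can be expressed through large ones.

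\begin{prop}\label{linear}
For $\sigma\in S_n$ and $2\leq m\leq n$,
$$
\frac1{8m}\cdot\frac{E_m}{n^m}\ \leq\ \frac{D(\sigma)}{n}\ \leq\ (32m)^m\,m!\cdot\frac{E_m}{n^m}.
$$
\end{prop}

\begin{proof}
The first two arrows of Figure \ref{cycle} give the lower bound. Put $\delta=D(\sigma)/n$ and $\eta=m^m\,m!\,E_m/n^m$. We must show that $\delta\leq32^m\eta$. The last two arrows give $\delta\leq16\eta^{2/m}$. If $\delta\geq1/32$, it follows that $32^m\eta\geq1\geq\delta$.

Suppose that $\delta<1/32$. A box with both sides at least $n/4$ then has $N\geq n/32$, so $|W|\leq32^{m-2}\eta n^2$ there by Lemma \ref{pairs}. If $0<|I|<n/4$, split the complement of $I$ as evenly as possible into two intervals $A$ and $B$. Each has size at least $(n-|I|-1)/2\geq n/4$. Suppressing the second argument $J$, we have
$$
W(I)=W(I\cup A)+W(I\cup B)+W(A\cup B)-W(A)-W(B)-W(\Zn),
$$
since each pair is counted equally often on the two sides. All six sets on the right are intervals of size at least $n/4$. Doing the same in the second argument expresses any $W(I,J)$ as a signed sum over at most $36$ boxes with both sides at least $n/4$. Lemma \ref{quad} now gives $\delta\leq16\cdot36\cdot32^{m-2}\eta\leq32^m\eta$.
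\end{proof}

The error in \p{2S} is $2E_2$, and the error in \p{SP} lies between $D(\sigma)$ and $4D(\sigma)$. So all four normalized errors agree up to factors depending only on $m$.

When Cooper restates the theorem in [\ref{C2}], he imposes \p{mS} and \p{2S} only for $|I|,|J|\geq n/2$, and adds the requirement that these boxes have $N(I,J)\geq n/4+o(n)$. That requirement follows from \p{UB}, and it is not needed for the converse.

\begin{prop}
Theorem \ref{main} remains true if \p{mS} and \p{2S} are restricted to intervals of size at least $n/2$.
\end{prop}

\begin{proof}
The double count in Lemma \ref{pairs} works within a single box, so the restricted \p{mS} implies the restricted \p{2S}. It remains to deduce the full \p{2S}.

Fix $J$, suppress it as before, and suppose that $|W(I)|\leq\epsilon n^2$ whenever $|I|\geq n/2$. The quantity
$$
L(A)=W(\Zn)+W(A)-W(\Zn\setminus A)
$$
counts each signed pair once for each of its elements in $A$, so it is additive in $A$. Given $|I|<n/2$ and $k\leq n$, partition $I$ into at most $k$ intervals $I_i$ of size at most $2n/k$. Then $|L(I_i)|\leq2\epsilon n^2+2n^2/k^2$, and so
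$$
|W(I)|\leq|L(I)|+2\epsilon n^2\leq\bigl((2k+2)\epsilon+2/k\bigr)n^2.
$$
Since $\epsilon\to0$ and $k$ is arbitrary, $W(I,J)=o(n^2)$ for all $I$ and all $|J|\geq n/2$. The same argument in the second coordinate removes the restriction on $J$.
\end{proof}

\section{Conclusion}

Lemma \ref{quad} explains why pairs suffice for quasirandomness: the discrepancy of every box is an explicit linear combination of the excesses in sixteen boxes, each anchored at a corner of the square.

We leave two questions. First, the upper constant in Proposition \ref{linear} is crude. How fast does the best constant grow with $m$? Second, the double count in Lemma \ref{pairs} uses many patterns of length $m$ together. For which single patterns $\tau$ does the estimate in \p{mS}, assumed in every box, imply quasirandomness?

\section*{References}
\begin{enumerate}
\item\label{BFW} {\sc J. Borga, V. F\'eray, and P. Winkler}, Permutons, arXiv:2611.12104.
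\item\label{CG} {\sc F. R. K. Chung and R. L. Graham}, Quasi-random subsets of $\Zn$, {\it J. Combin. Theory Ser. A} {\bf 61} (1992), 64--86.
\item\label{CGW} {\sc F. R. K. Chung, R. L. Graham, and R. M. Wilson}, Quasi-random graphs, {\it Combinatorica} {\bf 9} (1989), 345--362.
\item\label{C1} {\sc J. N. Cooper}, Quasirandom permutations, arXiv:math/0211001; {\it J. Combin. Theory Ser. A} {\bf 106} (2004), 123--143. Our comparisons refer to the 2002 preprint.
\item\label{C2} {\sc J. N. Cooper}, A permutation regularity lemma, {\it Electron. J. Combin.} {\bf 13} (2006), R22.
\item\label{HKP} {\sc H. H\`an, M. Kiwi, and M. Pavez-Sign\'e}, Quasi-random words and limits of word sequences, arXiv:2003.03664.
\item\label{H} {\sc W. Hoeffding}, A non-parametric test of independence, {\it Ann. Math. Statist.} {\bf 19} (1948), 546--557.
\item\label{HKMRS} {\sc C. Hoppen, Y. Kohayakawa, C. G. Moreira, B. R\'ath, and R. M. Sampaio}, Limits of permutation sequences, {\it J. Combin. Theory Ser. B} {\bf 103} (2013), 93--113.
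\item\label{HKMS} {\sc C. Hoppen, Y. Kohayakawa, C. G. Moreira, and R. M. Sampaio}, Limits of permutation sequences through permutation regularity, arXiv:1106.1663.
\item\label{KP} {\sc D. Kr\'al' and O. Pikhurko}, Quasirandom permutations are characterized by 4-point densities, {\it Geom. Funct. Anal.} {\bf 23} (2013), 570--579.
\end{enumerate}

\end{document}
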